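\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nb}{N_{[\cdot]}}
\newcommand{\rf}{\par\noindent\hangafter=1\hangindent=1.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Limit Theorems for\\ Empirical Processes of Cluster Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drees and Rootz\'en established uniform central limit theorems for empirical processes of cluster functionals of $\beta$-mixing arrays, under either bracketing entropy or random entropy. Their argument passes to independent blocks and then invokes two substantial theorems on sums of independent processes. We give an elementary proof which needs neither theorem. For bracketing entropy we chain along decreasing upper brackets. The links of such a chain are nonpositive and therefore have sub-Gaussian upper tails, so that the usual adaptive truncation is unnecessary. For random entropy we symmetrize on the event on which the entropy is small. A quadratic inequality then bounds the empirical radius, without truncation and without the Hoffmann-J{\o}rgensen inequality. Some of the original conditions are weakened, and a missing proviso in the original tightness statement is supplied.
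\end{abstract}

\section{Introduction}

The harm done by extreme events often accumulates over several consecutive observations, as in a spell of hot days or a run of large losses. Statistics which describe such episodes are commonly formed by cutting a time series into blocks and summing a functional of the extreme values in each block. Drees and Rootz\'en (2010), henceforth DR, developed a general asymptotic theory for these sums. Its core is a uniform central limit theorem, which comes in a version for bracketing entropy and a version for random entropy (Theorems 2.8 and 2.10 of DR, with Theorem 2.3 for the finite-dimensional distributions).

The aim of this paper is a short and complete proof of these results. In DR, mixing is used to replace the blocks by independent ones, and the uniformity is then taken from Theorems 2.11.9 and 2.11.1 of van der Vaart and Wellner (1996). Doukhan and G\'omez (2015), who work with other dependence conditions, appeal to the same two theorems, and Drees and Neblung (2021) extend the framework to sliding blocks under the same two kinds of entropy condition. Most of the work lies in the two quoted theorems. We keep the reduction to independent blocks and replace both theorems by simpler arguments.

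The first of them descends from Ossiander (1987). Its proof applies Bernstein's inequality to the links of a chain. As this requires bounded links, a truncation level is introduced at each scale, and the chain is stopped, separately at each sample point, when a bracket first becomes too wide. This ``adaptive truncation'' goes back to Bass (1985); for later treatments see Pollard (2002) and van de Geer and Lederer (2013). Our observation is that it can be omitted. Equicontinuity concerns a symmetric class of differences, so only upper tails matter. If a function is approximated by a decreasing sequence of upper brackets, every link is nonpositive. A centered sum of independent nonpositive variables has a sub-Gaussian upper tail, governed by the second moments alone. Ordinary chaining therefore applies.

Both ingredients are known. The tail bound is in Maurer (2003), and decreasing brackets obtained as running minima appear, together with truncation, in van de Geer and Lederer (2013). We are not aware of an earlier proof which combines them so as to dispense with the truncation.

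The second theorem belongs to the line of work of Gin\'e and Zinn (1984) and Alexander (1987). Here the obstacle is that the entropy is controlled only in probability, whereas the empirical radius of the class is most easily bounded in expectation. The proof in van der Vaart and Wellner (1996) bridges this gap by truncating the processes and using the Hoffmann-J{\o}rgensen inequality. We use instead that the condition of DR involves all blocks, while each sum to be estimated involves only half of them. The other half can serve as a ghost sample. The event on which the entropy is small is invariant under permutations, so its indicator can be carried through the classical symmetrization argument. As usual, the radius is then bounded by symmetrizing the squares.

Apart from basic measure theory, we quote only the Lindeberg--Feller theorem and the standard criterion for weak convergence in $\ell^\infty$. All maximal inequalities are proved.

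In Section 2 we recall the setting and state the limit theorems. One clause of Theorem 2.8 of DR is false as printed; Remark \ref{rem:counter} gives a counterexample, and we prove the corrected statement. The convergence assertions are unaffected. Section 3 formulates the two maximal inequalities on which our approach rests, and Section 4 contains the proofs.

\section{Limit theorems for empirical cluster processes}

We begin with the notation and the standing assumptions, keeping the labels of DR. The three subsections then treat the finite-dimensional distributions (fidis), bracketing entropy and random entropy.

Let $E\subset\R^d$ be measurable with $0\in E$, let $(X_{n,i})_{1\le i\le n}$ be a triangular array of $E$-valued random variables, and put $v_n:=\PP\{X_{n,1}\ne0\}$. Row $n$ is cut into $m_n:=\lfloor n/r_n\rfloor$ blocks $Y_{n,j}:=(X_{n,i})_{(j-1)r_n<i\le jr_n}$. We write $Y_n$ for a generic block and $Y^*_{n,1},\dots,Y^*_{n,m_n}$ for independent copies of it. A \emph{cluster functional} is a measurable real function on $\bigcup_{l\ge1}E^l$ which vanishes on null vectors and is unchanged when leading or trailing zeros are deleted. For a class $\FF$ of cluster functionals, the object of study is
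\[
Z_n(f):=\frac1{\sqrt{nv_n}}\sum_{j=1}^{m_n}\big(f(Y_{n,j})-\E f(Y_{n,j})\big),\qquad f\in\FF .
\]
With $\BB_{n,i}^j:=\sigma(X_{n,i},\dots,X_{n,j})$, the mixing coefficients are
\[
\beta_{n,k}:=\sup_{1\le l\le n-k-1}\E\Big(\operatorname*{ess\,sup}_{B\in\BB_{n,l+k+1}^n}\big|\PP(B\mid\BB_{n,1}^l)-\PP(B)\big|\Big).
\]
The standing assumptions involve a further sequence of integers $\ell_n$.
\begin{itemize}
\item[\bf(B1)] Each row is stationary, and $\ell_n\to\infty$, $\ell_n=o(r_n)$, $r_n=o(n)$, $r_nv_n\to0$, $nv_n\to\infty$.
\item[\bf(B2)] $\beta_{n,\ell_n}\,n/r_n\to0$.
\end{itemize}

Outer expectation and outer probability are written $\E^*$ and $\PP^*$. In the conditions below they refer, as does measurability, to the canonical spaces: $Y_n$ is the identity on $E^{r_n}$, and the $Y^*_{n,j}$ are the coordinates of the (possibly completed) product space. This convention is implicit in DR when hypotheses on $Y_n$ are applied to its copies. Every function $T\ge0$ has a \emph{measurable cover} $T^*\ge T$. It lies a.s.\ below any other measurable majorant, and satisfies $\E^*T=\E T^*$ and $\PP^*\{T>t\}=\PP\{T^*>t\}$ (van der Vaart and Wellner, 1996, Section 1.2).

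\subsection{Finite-dimensional convergence}

Let $f'(y)$ be the value of $f$ at the first $r_n-\ell_n$ components of a block $y$. Put $\Delta_n(f):=f(Y_n)-f'(Y_n)$ and $\bar\Delta_n(f):=\Delta_n(f)-\E\Delta_n(f)$. The following conditions are to hold for all $f,g\in\FF$ and $\eps>0$.
\begin{itemize}
\item[\bf(C1)] $\E\big(\bar\Delta_n(f)^2\one\{|\bar\Delta_n(f)|\le\sqrt{nv_n}\}\big)=o(r_nv_n)$ and $\PP\{|\bar\Delta_n(f)|>\sqrt{nv_n}\}=o(r_n/n)$.
\item[\bf(C2)] $\E\big((f(Y_n)-\E f(Y_n))^2\one\{|f(Y_n)-\E f(Y_n)|>\eps\sqrt{nv_n}\}\big)=o(r_nv_n)$.
\item[\bf(C3)] $\operatorname{Cov}(f(Y_n),g(Y_n))/(r_nv_n)\to c(f,g)$.
\end{itemize}

\begin{theorem}\label{th:fidi}
Under (B1), (B2) and (C1)--(C3), the fidis of $Z_n$ converge to those of a centered Gaussian process with covariance function $c$.
\end{theorem}

\subsection{Bracketing entropy}

Let $\Nb(\eps,\FF,L_2^n)$ be the least number of cells in a partition of $\FF$ such that every cell $C$ satisfies
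\[
\E^*\sup_{f,g\in C}\big(f(Y_n)-g(Y_n)\big)^2\le\eps^2r_nv_n .
\]
We use four conditions.
\begin{itemize}
\item[\bf(D1)] $\E f(Y_n)^2<\infty$ for all $f\in\FF$ and all $n$, and $F:=\sup_{f\in\FF}|f|$ is everywhere finite.
\item[\bf(D2)] $\E^*\big(F(Y_n)\one\{F(Y_n)>\eps\sqrt{nv_n}\}\big)=o\big(r_n\sqrt{v_n/n}\big)$ for all $\eps>0$.
\item[\bf(D3)] $\FF$ is totally bounded for a semi-metric $\rho$ with
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\sup_{\rho(f,g)<\eta}\frac{\E(f(Y_n)-g(Y_n))^2}{r_nv_n}=0 .
\]
\item[\bf(D4)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int_0^\delta\sqrt{\log\Nb(\eps,\FF,L_2^n)}\,d\eps=0$.
\end{itemize}
By (D1) and (D2), $Z_n$ takes its values in $\ell^\infty(\FF)$ for large $n$. It is \emph{asymptotically equicontinuous} if
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\PP^*\Big\{\sup_{\rho(f,g)<\eta}|Z_n(f)-Z_n(g)|>t\Big\}=0\qquad\text{for all }t>0.
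\]
We shall use the following criterion (van der Vaart and Wellner, 1996, Theorems 1.5.4 and 1.5.7). Suppose that $(\FF,\rho)$ is totally bounded and that $Z_n$ is asymptotically equicontinuous. Then $Z_n$ is asymptotically tight in $\ell^\infty(\FF)$ if and only if each real sequence $Z_n(f)$ is tight. If the fidis converge, then $Z_n$ converges weakly in $\ell^\infty(\FF)$ to a tight process with the limiting fidis.

\begin{theorem}\label{th:br}
Assume (B1), (B2) and (D1)--(D4). Then $Z_n$ is asymptotically equicontinuous, and it is asymptotically tight if and only if $Z_n(f)$ is tight for each $f\in\FF$. If the fidis converge, then $Z_n$ converges weakly in $\ell^\infty(\FF)$. In particular, under (C1)--(C3) it converges to a centered Gaussian process with covariance function $c$.
\end{theorem}

\begin{remark}\label{rem:counter}
The first sentence of Theorem 2.8 in DR asserts asymptotic tightness without the proviso on $Z_n(f)$. The proviso cannot be left out. Let $E=[0,\infty)$, and let the variables in row $n$ be independent, equal to $n^{1/8}$ with probability $v_n=n^{-1/2}$ and to $0$ otherwise. Take $r_n=\lfloor n^{1/4}\rfloor$, $\ell_n=\lfloor n^{1/8}\rfloor$ and $\FF=\{f\}$ with $f(x)=\max_ix_i$. Since $f(Y_n)\le n^{1/8}=o(\sqrt{nv_n})$, all of (B1), (B2) and (D1)--(D4) hold. The number of nonzero blocks is binomial with variance $\sim nv_n$. Hence $n^{-1/8}Z_n(f)$ is asymptotically standard normal, and $Z_n(f)$ is not tight. \hfill$\Box$
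\end{remark}

\subsection{Random entropy}

Write $N(\eps,\FF,d)$ for the least number of $d$-balls of radius $\eps$ which cover $\FF$, and let
\[
d_n(f,g)^2:=\frac1{nv_n}\sum_{j=1}^{m_n}\big(f(Y^*_{n,j})-g(Y^*_{n,j})\big)^2,\qquad d_Q(f,g)^2:=\int(f-g)^2\,dQ .
\]
In (D6$'$) below, $Q$ ranges over the finitely supported probability measures for which $\|F\|_Q:=(\int F^2dQ)^{1/2}$ is positive.
\begin{itemize}
\item[\bf(D2$'$)] $\E^*\big(F(Y_n)^2\one\{F(Y_n)>\eps\sqrt{nv_n}\}\big)=o(r_nv_n)$ for all $\eps>0$.
\item[\bf(D5)] For all $n$, $\eta>0$, $k\in\{1,2\}$ and signs $e_j\in\{-1,1\}$, the following map is measurable:
\[
\sup_{\rho(f,g)<\eta}\sum_{j=1}^{\lfloor m_n/2\rfloor}e_j\big(f(Y^*_{n,j})-g(Y^*_{n,j})\big)^k .
\]
\item[\bf(D6)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP^*\Big\{\int_0^\delta\sqrt{\log N(\eps,\FF,d_n)}\,d\eps>\tau\Big\}=0$ for all $\tau>0$.
\item[\bf(D6$'$)] $F$ is measurable, $\E F(Y_n)^2=O(r_nv_n)$, and $\displaystyle\int_0^1\sup_Q\sqrt{\log N(\eps\|F\|_Q,\FF,d_Q)}\,d\eps<\infty$.
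\end{itemize}

\begin{theorem}\label{th:re}
\begin{enumerate}
\item[(i)] All conclusions of Theorem \ref{th:br} remain true if (D4) is replaced by (D5) and (D6).
\item[(ii)] Assume (B1) and (D1). Then (D2$'$) implies (D2) and (C2), and (D6$'$) implies (D6).
\end{enumerate}
\end{theorem}

Together, the two parts contain Theorem 2.10 of DR.

\begin{remark}
Our hypotheses are slightly weaker than the original ones. Equicontinuity under random entropy needs only (D2), where DR assume (D2$'$). The value $e_j=0$ is not required in (D5), and the bracketing numbers may depend on $n$. The version of (C1) in arXiv:0910.0343 has a third requirement, on a truncated mean, which we do not need. Neither $r_nv_n\to0$ nor the cluster property of the functionals enters the proofs. \hfill$\Box$
\end{remark}

\section{Two maximal inequalities}\label{sec:max}

The results of this section concern independent observations and are nonasymptotic. Let $\xi_1,\dots,\xi_M$ be the coordinates of a product of $M$ copies of a probability space $S$, and fix $m\le M$. For measurable functions $h$ on $S$ put
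\[
G(h):=\sum_{j=1}^m\big(h(\xi_j)-\E h(\xi_j)\big),\qquad\|h\|^2:=m\,\E h(\xi_1)^2 .
\]
Let $b,\delta>0$, and let $\HH$ be a class of measurable real functions with $0\in\HH$ and $\|h\|\le\delta$ for all $h\in\HH$. We seek bounds for $\Gamma:=\sup_{h\in\HH}G(h)$, a nonnegative function on $S^m$.

The first bound is a one-sided form of the familiar bracketing inequality; compare van der Vaart (1998), Lemma 19.34. Only approximations from above are needed.

\begin{proposition}\label{pr:br}
Suppose that $h\le b+D$ for all $h\in\HH$, with $D:S\to[0,\infty]$ measurable. Let $N:(0,\delta]\to[1,\infty)$ be nonincreasing. Suppose that for each $\eps\in(0,\delta]$ there is a set $\mathcal W_\eps$ of at most $N(\eps)$ measurable functions $S\to(-\infty,\infty]$ such that every $h\in\HH$ has a majorant $w\in\mathcal W_\eps$ with $\|w-h\|\le\eps$. Then
\[
\E^*\Gamma\le16\int_0^\delta\sqrt{\log N(\eps)}\,d\eps+b\log N(\delta)+m\,\E D(\xi_1).
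\]
\end{proposition}

For a subset $A$ of a Euclidean space, let $N(\eps,A)$ be the least number of closed balls of radius $\eps$, with arbitrary centers, which cover $A$. For $x\in S^M$ put $A(x):=\{(h(x_1),\dots,h(x_M)):h\in\HH\}$.

\begin{proposition}\label{pr:re}
Let $M\ge2m$, and let $\tau>0$ satisfy $48b\tau\le\delta^2$. Suppose that the map $\sup_{h\in\HH}\sum_{j\le m}e_jh(\xi_j)^k$ is measurable on $S^m$ for all $e\in\{-1,1\}^m$ and $k\in\{1,2\}$. Put
\[
B:=\Big\{x\in S^M:\ A(x)\subset[-b,b]^M,\ \int_0^\delta\sqrt{\log N(\eps,A(x))}\,d\eps\le\tau\Big\}.
\]
Then $\PP^*\{\Gamma>t\}\le\PP^*(B^c)+(\delta+96\tau)/t$ for all $t>0$.
\end{proposition}

\section{Proofs}

We first deal with the fidis, next with the two maximal inequalities, and last with the uniform limit theorems. Mixing enters only through the following inequality of Eberlein (1984), whose short proof we include.

\begin{lemma}\label{le:tv}
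Let $V_1,\dots,V_k$ be successive stretches of row $n$, any two of which have at least $\ell_n$ observations between them. On every measurable set, the law of $(V_1,\dots,V_k)$ differs from the product of its marginals by at most $k\beta_{n,\ell_n}$.
\end{lemma}

\begin{proof}
Fix $j\ge2$. For a suitable $l$, the vector $V:=(V_1,\dots,V_{j-1})$ is $\BB_{n,1}^l$-measurable and $V_j$ is $\BB_{n,l+\ell_n+1}^n$-measurable. Let $\kappa$ be a regular conditional law of $V_j$ given $\BB_{n,1}^l$. For a measurable set $C$ with sections $C_v$,
\[
\big|\PP\{(V,V_j)\in C\}-(\PP^V\otimes\PP^{V_j})(C)\big|=\big|\E\big(\kappa(C_V)-\PP^{V_j}(C_V)\big)\big|\le\beta_{n,\ell_n}.
\]
Induction on $j$ gives the claim.
\end{proof}

By (B2), the error tends to $0$ for the blocks with even index, for the blocks with odd index, and for all $m_n$ blocks with their last $\ell_n$ components removed.

\begin{proof}[Proof of Theorem \ref{th:fidi}]
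Define $Z_n^*$ like $Z_n$, but from the $Y^*_{n,j}$. Since $m_nr_n/n\to1$, conditions (C2) and (C3) and the Lindeberg--Feller theorem give the asserted limit for the fidis of $Z_n^*$.

Fix $f$ and put $W_n:=\bar\Delta_n(f)/\sqrt{nv_n}$ and $a_n(f):=\E(W_n\one\{|W_n|\le1\})$. Let $W_{n,j}$ and $W^*_{n,j}$ be the copies of $W_n$ computed from $Y_{n,j}$ and $Y^*_{n,j}$. For any $I_n\subset\{1,\dots,m_n\}$ and $t>0$, Chebyshev's inequality and (C1) yield
\[
\PP\Big\{\Big|\sum_{j\in I_n}\big(W^*_{n,j}-a_n(f)\big)\Big|>t\Big\}\le m_n\PP\{|W_n|>1\}+\frac{m_n}{t^2}\E\big(W_n^2\one\{|W_n|\le1\}\big)\to0 .
\]
By Lemma \ref{le:tv}, the left side also tends to $0$ with $W_{n,j}$ in place of $W^*_{n,j}$, if $I_n$ consists of the even or of the odd indices. Hence
\[
Z_n(f)=Z_n(f')+m_na_n(f)+o_P(1),\qquad Z_n^*(f)=Z_n^*(f')+m_na_n(f)+o_P(1).
\]
The constants in these two expansions agree. For any $f_1,\dots,f_k$, Lemma \ref{le:tv} applied to the shortened blocks shows that the total variation distance between the laws of $(Z_n(f_i'))_{i\le k}$ and $(Z_n^*(f_i'))_{i\le k}$ tends to $0$. So the fidis of $Z_n$ and $Z_n^*$ have the same limits.
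\end{proof}

From here until the end of the proof of Proposition \ref{pr:re} we work in the setting of Section \ref{sec:max}. The next lemma is standard. What matters is that it allows $b=0$, and that $h$ need not be bounded below.

\begin{lemma}\label{le:max}
Let $b\ge0$ and $\sigma>0$. If $X_1,\dots,X_N$ satisfy $\E e^{\lambda X_i}\le e^{\lambda^2\sigma^2}$ whenever $\lambda>0$ and $\lambda b\le1$, then
\[
\E\max_{i\le N}X_i\le2\sigma\sqrt{\log N}+b\log N .
\]
The hypothesis holds for $X_i=G(h_i)$ if $h_i\le b$ and $\|h_i\|\le\sigma$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\E\max_iX_i\le\lambda^{-1}\log N+\lambda\sigma^2$. Choose $\lambda^{-1}=b+\sigma/\sqrt{\log N}$, or let $\lambda\downarrow0$ if $N=1$. For the last claim, put $X=\lambda h_i(\xi_1)\le1$. Since $e^x\le1+x+x^2$ for $x\le1$,
\[
\E e^{X-\E X}\le e^{-\E X}(1+\E X+\E X^2)\le e^{\E X^2}.
\]
Now take the $m$th power.
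\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:br}]
Put $\eps_k:=2^{-k}\delta$ and $N_k:=N(\eps_k)$. For $h\in\HH$ choose majorants $w_k\in\mathcal W_{\eps_k}$ with $\|w_k-h\|\le\eps_k$, and let
\[
u_k:=\min(b+D,w_0,\dots,w_k).
\]
Then $u_0\ge u_1\ge\dots\ge h$ and $\|u_k-h\|\le\eps_k$. As $h$ varies, only countably many functions $u_k$ occur, so after deleting a null set from $S$ we may assume that all are finite. For $K\ge1$,
\begin{equation}\label{eq:chain}
h=(u_0\wedge b)+\sum_{k=1}^K(u_k-u_{k-1})+(u_0-b)_++(h-u_K).
\end{equation}
The last two terms are bounded through their signs. From $0\le(u_0-b)_+\le D$ and $h-u_K\le0$ we get
\[
G\big((u_0-b)_+\big)\le\sum_{j\le m}D(\xi_j),\qquad G(h-u_K)\le m\,\E(u_K-h)(\xi_1)\le\sqrt m\,\eps_K .
\]

The remaining terms range over finite sets. There are at most $N_0$ functions $u_0\wedge b$; each is at most $b$ and has norm at most $\|u_0\|\le2\eps_0$. For $k\ge1$ there are at most $N_0\cdots N_k$ links $u_k-u_{k-1}$; each is \emph{nonpositive} and has norm at most $\|u_{k-1}-h\|\le2\eps_k$. Apply $G$ to \eqref{eq:chain}, maximize each term separately, and use Lemma \ref{le:max}, with $0$ in place of $b$ for the links. This gives
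\[
\E^*\Gamma\le\sum_{k=0}^K4\eps_k\sum_{i=0}^k\sqrt{\log N_i}+b\log N_0+m\,\E D(\xi_1)+\sqrt m\,\eps_K .
\]
The double sum is at most $8\sum_{i\ge0}\eps_i\sqrt{\log N_i}\le16\int_0^\delta\sqrt{\log N(\eps)}\,d\eps$. Let $K\to\infty$.
\end{proof}

Proposition \ref{pr:re} requires two lemmas. The first is the entropy bound of Dudley (1967) for random signs.

\begin{lemma}\label{le:dud}
If $A\subset\R^m$ is nonempty and $|a|\le R$ for all $a\in A$, then
\[
2^{-m}\sum_{e\in\{-1,1\}^m}\sup_{a\in A}\langle e,a\rangle\le12\int_0^R\sqrt{\log N(\eps,A)}\,d\eps .
\]
\end{lemma}

\begin{proof}
We may assume $R>0$. Let $e$ be uniformly distributed, so that $\E\exp(\lambda\langle e,y\rangle)=\prod_j\cosh(\lambda y_j)\le\exp(\lambda^2|y|^2/2)$. Put $\eps_k:=2^{-k}R$ and $\pi_0a:=0$. For $k\ge1$ let $\pi_ka$ be a nearest center to $a$ in a minimal $\eps_k$-cover of $A$. There are at most $N(\eps_k,A)^2$ links $\pi_ka-\pi_{k-1}a$, each of length at most $3\eps_k$. By Lemma \ref{le:max},
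\[
\E\max_a\langle e,\pi_ka-\pi_{k-1}a\rangle\le6\eps_k\sqrt{\log N(\eps_k,A)}\le12\int_{\eps_{k+1}}^{\eps_k}\sqrt{\log N(\eps,A)}\,d\eps .
\]
Sum over $1\le k\le K$, and note that $\langle e,a-\pi_Ka\rangle\le\sqrt m\,\eps_K\to0$.
\end{proof}

The second lemma is the symmetrization inequality, restricted to an event.

\begin{lemma}\label{le:sym}
Let $M\ge2m$, and let $\Omega\subset S^M$ be measurable and invariant under permutations of the coordinates. Let $\Phi$ be a class of integrable real functions with $0\in\Phi$, such that $T_e(x):=\sup_{\phi\in\Phi}\sum_{j\le m}e_j\phi(x_j)$ is measurable on $S^m$ for each $e\in\{-1,1\}^m$. With $T:=2^{-m}\sum_eT_e$ and $\xi:=(\xi_1,\dots,\xi_m)$,
\[
\E\Big(\one_\Omega\big(\sup_{\phi\in\Phi}G(\phi)\big)^*\Big)\le\sup_{\phi\in\Phi}\E|G(\phi)|+2\,\E\big(\one_\Omega T(\xi)\big).
\]
Here the measurable cover is taken on $S^m$.
\end{lemma}

\begin{proof}
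Define $G'$ like $G$, but from $\xi_{m+1},\dots,\xi_{2m}$. Let $\xi^e_j:=\xi_j$ if $e_j=1$, and $\xi^e_j:=\xi_{m+j}$ if $e_j=-1$. For every $e$,
\[
G(\phi)-G'(\phi)=\sum_{j\le m}e_j\phi(\xi_j^e)-\sum_{j\le m}e_j\phi(\xi_j^{-e})\le T_e(\xi^e)+T_{-e}(\xi^{-e}).
\]
Averaging over $e$ gives $G(\phi)\le|G'(\phi)|+U$, where $U:=2^{1-m}\sum_eT_e(\xi^e)\ge0$ is measurable. Permutations preserve both $\Omega$ and the product measure, so $\E(\one_\Omega U)=2\,\E(\one_\Omega T(\xi))$.

Multiply the inequality for $G(\phi)$ by $\one_\Omega$ and integrate out $\xi_{m+1},\dots,\xi_M$. With $q:=\PP(\Omega\mid\xi)$ and $s:=\sup_\phi\E|G(\phi)|$ we obtain
\[
q\,G(\phi)\le s+\E(\one_\Omega U\mid\xi)\qquad\text{for all }\phi\in\Phi .
\]
Both $q$ and the right side are measurable and do not depend on $\phi$. Dividing by $q$ on $\{q>0\}$, we see that the inequality remains true a.s.\ with $(\sup_\phi G(\phi))^*$ in place of $G(\phi)$. Now take expectations.
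\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:re}]
Take a measurable subset of $B$ of maximal probability $1-\PP^*(B^c)$. As $B$ is invariant under permutations, all permuted copies of this subset have the same property, and so they coincide up to null sets. Their intersection $\Omega\subset B$ is measurable and invariant, and $\PP(\Omega^c)=\PP^*(B^c)$.

Let $A:=\{(h(\xi_1),\dots,h(\xi_m)):h\in\HH\}$ and $R:=\sup_{a\in A}|a|$. By assumption $R$ is measurable. For $k=1,2$, let $T^{(k)}$ be the variable $T(\xi)$ of Lemma \ref{le:sym} for the class $\{h^k:h\in\HH\}$.

On $\Omega$ we have $A\subset[-b,b]^m$. Moreover, since the integrand is nonincreasing,
\[
\int_0^R\sqrt{\log N(\eps,A)}\,d\eps\le\tau(1+R/\delta).
\]
The centers of a cover of $A$ may be projected onto the cube $[-b,b]^m$, and on this cube the map $a\mapsto(a_j^2)_{j\le m}$ is $2b$-Lipschitz. The image of $A$ therefore has $\eps$-covering number at most $N(\eps/(2b),A)$, and it lies within distance $bR$ of the origin. Lemma \ref{le:dud} now gives
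\begin{equation}\label{eq:T}
T^{(1)}\le12\tau(1+R/\delta),\qquad T^{(2)}\le24b\tau(1+R/\delta)\qquad\text{on }\Omega .
\end{equation}

Put $z:=\E(\one_\Omega R)/\delta$, which is finite because $R\le b\sqrt m$ on $\Omega$. We have $R^2\le\delta^2+\sup_hG(h^2)$ and $\E|G(h^2)|\le2\delta^2$. Lemma \ref{le:sym} for the squares and \eqref{eq:T} yield
\[
\delta^2z^2\le\E(\one_\Omega R^2)\le3\delta^2+48b\tau(1+z)\le\delta^2(4+z).
\]
Thus $z\le3$. Since $\E|G(h)|\le\delta$, Lemma \ref{le:sym} for $\HH$ itself gives
\[
\E(\one_\Omega\Gamma^*)\le\delta+24\tau(1+z)\le\delta+96\tau .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:br} and \ref{th:re} (i)]
By Theorem \ref{th:fidi} and the criterion stated before Theorem \ref{th:br}, only asymptotic equicontinuity has to be shown. Fix $0<\tau<t$. Choose $\delta\in(0,\tau)$ such that, for large $n$,
\begin{equation}\label{eq:delta}
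\int_0^\delta\sqrt{\log\Nb(\eps,\FF,L_2^n)}\,d\eps\le\tau\qquad\text{or}\qquad\PP^*\Big\{\int_0^\delta\sqrt{\log N(\eps,\FF,d_n)}\,d\eps>\tau\Big\}\le\tau,
\end{equation}
according as (D4) or (D6) is assumed. We use Section \ref{sec:max} with
\[
\xi_j=Y^*_{n,j},\quad M=m_n,\quad m=\lfloor m_n/2\rfloor,\quad b=\frac{\delta^2}{144\tau},\quad\HH=\Big\{\frac{f-g}{\sqrt{nv_n}}:\rho(f,g)<\eta\Big\}.
\]
By (D3) and $m\le n/r_n$, we can choose $\eta>0$ such that $\|h\|\le\delta$ on $\HH$ for large $n$. Let $F_n:=2F/\sqrt{nv_n}$, and let $D_n$ be the measurable cover of $F_n\one\{F_n>b\}$ on $E^{r_n}$. Every $h\in\HH$ satisfies $|h|\le b+D_n$ everywhere, and $|h|\le b$ on $\{D_n\le b\}$. By (D2), $m_n\E D_n(Y_n)\to0$. We claim that in both cases
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\PP^*\{\Gamma>t\}\le\tau+289\,\tau/t .
\end{equation}

Assume (D4), and take a minimal bracketing partition of $\FF$ at level $\eps/4$. For each cell $C$ pick $f_C\in C$ and a measurable $D_C\ge\sup_{f,g\in C}|f-g|$ with $\E D_C(Y_n)^2\le(\eps/4)^2r_nv_n$. If $h=(f-g)/\sqrt{nv_n}$ with $f\in C$ and $g\in C'$, then
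\[
w:=\frac{f_C-f_{C'}+D_C+D_{C'}}{\sqrt{nv_n}}\quad\text{satisfies}\quad0\le w-h\le\frac{2(D_C+D_{C'})}{\sqrt{nv_n}},
\]
so that $\|w-h\|\le\eps$. Proposition \ref{pr:br} therefore applies with $N(\eps)=\Nb(\eps/4,\FF,L_2^n)^2$ and $D=D_n$. From \eqref{eq:delta} we get $\int_0^\delta\sqrt{\log N(\eps)}\,d\eps\le4\sqrt2\,\tau$, and hence $\log N(\delta)\le32\tau^2/\delta^2$. Consequently $\E^*\Gamma\le92\tau+o(1)$, and \eqref{eq:goal} follows.

Assume instead (D5) and (D6). At the point $x=(Y^*_{n,j})_{j\le m_n}$ we have $N(\eps,A(x))\le N(\eps/2,\FF,d_n)^2$. The entropy integral of $A(x)$ over $(0,\delta]$ is thus at most three times that of $(\FF,d_n)$. Proposition \ref{pr:re} applies with $3\tau$ in place of $\tau$, and by \eqref{eq:delta}
\[
\PP^*(B^c)\le\tau+m_n\PP\{D_n(Y_n)>b\}=\tau+o(1).
\]
Since $\delta+96\cdot3\tau\le289\tau$, we again obtain \eqref{eq:goal}.

We return to the dependent blocks. For $h=(f-g)/\sqrt{nv_n}\in\HH$, split $Z_n(f)-Z_n(g)$ into the sum over $j=2,4,\dots,2m$, the sum over $j=1,3,\dots,2m-1$, and, if $m_n$ is odd, one last term. That term is bounded in absolute value by $2b+D_n(Y_{n,m_n})+\E D_n(Y_n)=2b+o_P(1)$, and $2b<t$. Because $\HH=-\HH$, the supremum of the absolute value of either sum is $\Gamma$, evaluated at the corresponding $m$ blocks. Lemma \ref{le:tv}, applied to the measurable set $\{\Gamma^*>t\}$, and \eqref{eq:goal} give
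\[
\limsup_{n\to\infty}\PP^*\Big\{\sup_{\rho(f,g)<\eta}|Z_n(f)-Z_n(g)|>3t\Big\}\le2(\tau+289\,\tau/t).
\]
As $\tau\in(0,t)$ was arbitrary, $Z_n$ is asymptotically equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:re} (ii)]
Assume (D2$'$). The inequality $F\one\{F>a\}\le F^2\one\{F>a\}/a$ with $a=\eps\sqrt{nv_n}$ gives (D2). This in turn gives $\mu_n:=\E f(Y_n)=o(\sqrt{nv_n})$ for $f\in\FF$. So for large $n$, on the event $\{|f(Y_n)-\mu_n|>\eps\sqrt{nv_n}\}$ we have $F(Y_n)>\eps\sqrt{nv_n}/2\ge|\mu_n|$ and hence $(f(Y_n)-\mu_n)^2\le4F(Y_n)^2$. Thus (C2) holds.

Assume (D6$'$), and put $V_n^2:=(nv_n)^{-1}\sum_{j\le m_n}F(Y^*_{n,j})^2$. Then $\E V_n^2=O(1)$. If $V_n=0$, all covering numbers for $d_n$ equal $1$. Otherwise $d_n/V_n=d_Q/\|F\|_Q$ for the empirical measure $Q$ of the $Y^*_{n,j}$. On $\{V_n\le K\}$ we therefore have
\[
\int_0^\delta\sqrt{\log N(\eps,\FF,d_n)}\,d\eps\le K\int_0^{\delta/K}\sup_Q\sqrt{\log N(\eps\|F\|_Q,\FF,d_Q)}\,d\eps .
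\]
Letting first $\delta\downarrow0$ and then $K\to\infty$ proves (D6).
\end{proof}

\section*{References}
\setlength{\parskip}{0.8ex}

\rf Alexander, K.S. (1987). Central limit theorems for stochastic processes under random entropy conditions. \emph{Probab.\ Theory Related Fields} \textbf{75}, 351--378.

\rf Bass, R.F. (1985). Law of the iterated logarithm for set-indexed partial sum processes with finite variance. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{70}, 591--608.

\rf Doukhan, P., and G\'omez, J.G. (2015). Empirical central limit theorem for cluster functionals without mixing. Preprint, arXiv:1507.06184.

\rf Drees, H., and Neblung, S. (2021). Asymptotics for sliding blocks estimators of rare events. \emph{Bernoulli} \textbf{27}, 1239--1269.

\rf Drees, H., and Rootz\'en, H. (2010). Limit theorems for empirical processes of cluster functionals. \emph{Ann.\ Statist.} \textbf{38}, 2145--2186; arXiv:0910.0343. Correction note: arXiv:1510.09090.

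\rf Dudley, R.M. (1967). The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J.\ Funct.\ Anal.} \textbf{1}, 290--330.

\rf Eberlein, E. (1984). Weak convergence of partial sums of absolutely regular sequences. \emph{Statist.\ Probab.\ Lett.} \textbf{2}, 291--293.

\rf Gin\'e, E., and Zinn, J. (1984). Some limit theorems for empirical processes. \emph{Ann.\ Probab.} \textbf{12}, 929--989.

\rf Maurer, A. (2003). A bound on the deviation probability for sums of non-negative random variables. \emph{J.\ Inequal.\ Pure Appl.\ Math.} \textbf{4}, Article 15.

\rf Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann.\ Probab.} \textbf{15}, 897--919.

\rf Pollard, D. (2002). Maximal inequalities via bracketing with adaptive truncation. \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} \textbf{38}, 1039--1052.

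\rf van de Geer, S., and Lederer, J. (2013). The Bernstein--Orlicz norm and deviation inequalities. \emph{Probab.\ Theory Related Fields} \textbf{157}, 225--250.

\rf van der Vaart, A.W. (1998). \emph{Asymptotic Statistics.} Cambridge University Press.

\rf van der Vaart, A.W., and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes.} Springer.

\end{document}
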